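\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cs}{\mathbin{\#}}

\title{\large\bf BRANCHED COVERING REPRESENTATION\\ OF 4-MANIFOLDS BY REMOVING SHEETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piergallini and Zuddas proved that every compact connected oriented PL 4-manifold is a simple branched covering of $S^4$ minus some disjoint balls, either of degree 4 with a self-transversally immersed branch surface, or of degree 5 with an embedded one. Any ribbon fillable covering can be prescribed on the boundary.

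We give a short proof which uses neither covering moves nor Kirby calculus, and which does not assume the closed case. Immersion theory provides a covering of large degree. Its sheets are removed one at a time by cutting and pasting, at the cost of connected sums with $S^1\times S^3$. These summands are then eliminated by surgery on circles. The representation theorems for open and for topological 4-manifolds follow.

\medskip\noindent
{\sl Keywords}: branched coverings, 4-manifolds, folded maps.

\noindent
{\sl AMS Classification}: 57M12, 57K40, 57R42.
\end{abstract}

\section*{Introduction}

In \cite{Mo78}, Montesinos represented oriented 4-dimensional 2-handlebodies as 3-fold simple coverings of $B^4$. Piergallini \cite{Pi95} then showed that a closed connected oriented PL 4-manifold is a 4-fold simple covering of $S^4$ branched over an immersed surface, and Iori and Piergallini \cite{IP02} obtained an embedded surface in degree 5. In \cite{PZ}, Piergallini and Zuddas extended both results to compact manifolds with a prescribed covering on the boundary, and deduced versions for open and for topological manifolds.

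The proof in \cite{PZ} has to join two different coverings of $S^3$ by the same 3-manifold. This is done by the theorem of Bobtcheva and Piergallini on covering moves \cite{BP05,BP12}, which rests on a translation of Kirby calculus into labeled ribbon surfaces. The moves create cusps and nodes, which are treated by the methods of \cite{Pi95,IP02}. The theorems of Edmonds \cite{Ed78} and of Laudenbach and Po\'enaru \cite{LP72} are needed as well. We know of no other proof.

The purpose of this article is to prove the main theorem of \cite{PZ} without any of these results. Apart from elementary PL topology and obstruction theory, we use the Smale--Hirsch theorem, the signature theorem and Whitney's congruence. The closed case is proved along with the others.

The key point is that summands $S^1\times S^3$ are harmless. They are killed by surgery on circles, and every circle in a connected simple covering of degree at least 3 is isotopic to one along which the covering can be surgered (Lemma \ref{circles}). Once such summands are allowed, a sheet can simply be cut out. We divide $S^4$ into cells, delete one lift of each cell, and sew up the holes according to the adjacencies of the cells (Lemma \ref{subtract}). The lifts must be disjoint, and five sheets are enough to arrange this (Lemma \ref{lifts}). So it suffices to find a covering of some large degree, and the same cutting and pasting produces one from a map with folds (Lemma \ref{fold}).

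We have not met this reduction of the degree elsewhere, but the other steps have clear sources. Replacing a negatively mapped ball by its complement is Alexander's idea \cite{Al20}. Making folds out of a regular homotopy goes back to Po\'enaru and Eliashberg (see \cite{El70,Gr86}). We also recall, without a precise reference, a remark of Gromov that folded maps yield branched coverings of spheres by stably parallelizable manifolds. Lemma \ref{pont} is the computation behind the signature formulas of Hirzebruch \cite{Hi69} and Viro \cite{Vi84}. Lemma \ref{lifts} is in the spirit of the bad simplex arguments of \cite{HW10}. Lifting a band to a surgery is classical \cite{Mo78,Ed78}. Lemma \ref{nodes} is a variant of the idea in \cite{IP02} of cancelling nodes by surgery on the base. The deduction of the open and topological cases is that of \cite{PZ}.

Unless otherwise stated we work in the PL category \cite{RS72}. In Lemmas \ref{pont}, \ref{fold} and \ref{nodes} we use the equivalence with the smooth category, which holds for 4-manifolds and their locally flat surfaces.

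\section{Definitions and results in the PL category}

A \emph{branched covering} $p\colon M\to N$ is a proper non-degenerate PL map between manifolds of the same dimension which is an ordinary covering outside a subpolyhedron of $N$ of codimension two. The smallest such subpolyhedron is the \emph{branch set} $B_p$. The covering is \emph{simple} if the monodromy of every meridian of $B_p$ is a transposition. All coverings are required to preserve orientations. Their total spaces may be disconnected.

\begin{definition}
A simple branched covering of a 4-manifold is \emph{nodal} if its branch set is a properly immersed locally flat surface whose only singularities are transversal double points in the interior, called \emph{nodes}.
\end{definition}

The two transpositions at a node are disjoint, because the total space is a manifold. In what follows, $B^4_1,\dots,B^4_n$ are disjoint standard balls in $S^4$, with $n\ge0$, and
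\[
Q=B^4_1\cup\dots\cup B^4_n,\qquad P=S^4-\Int Q .
\]

\begin{definition}
A $d$-fold simple covering of $\partial Q=\partial P$ is \emph{fillable} if it is the restriction to the boundary of a $d$-fold simple covering of $Q$ branched over a properly embedded locally flat surface.
\end{definition}

The \emph{ribbon fillable} coverings of \cite{PZ} are those for which this surface can be taken to be ribbon. In particular, they are fillable.

\begin{theorem}\label{main}
Let $M$ be a compact connected oriented PL 4-manifold and let $d\ge4$. Every fillable $d$-fold simple covering $b\colon\partial M\to\partial P$ extends to a $d$-fold nodal covering $p\colon M\to P$. If $d\ge5$, then $B_p$ can be taken to be embedded.
\end{theorem}

For $n=0$ the manifold $M$ is closed and there is no condition, so we recover the theorems of \cite{Pi95,IP02}. With the help of \cite{Mo78}, used only to supply a boundary covering when none is prescribed, we obtain Theorems 1.4, 1.5 and 1.6 of \cite{PZ}.

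\begin{theorem}\label{compact}
A compact connected oriented PL 4-manifold $M$ with $n$ boundary components admits a simple covering $p\colon M\to P$ of either of the following kinds:
\begin{itemize}
\item[(a)] $p$ is nodal of degree $4$;
\item[(b)] $p$ has degree $5$ and $B_p$ is a properly embedded locally flat surface.
\end{itemize}
If $n\ge2$, then $M$ is also a $3n$-fold simple covering of $B^4$ branched over a properly embedded locally flat surface. In each case, any ribbon fillable covering of the same degree can be prescribed on the boundary.
\end{theorem}

\begin{theorem}\label{open}
An open connected oriented PL 4-manifold $M$ admits a simple covering $p\colon M\to S^4-\End M$ of either kind (a) or (b), where the space of ends $\End M$ is embedded in an unknotted circle of $S^4$.
\end{theorem}

The variant in \cite[Theorem 1.8]{PZ}, where a manifold with several ends covers $\R^4$, is not considered here.

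\section{The TOP category}

A topological 4-manifold need not have a PL structure, so one exceptional point is allowed, at which the covering may be wild. The following is Theorem 2.3 of \cite{PZ}.

\begin{theorem}\label{top}
A closed connected oriented topological 4-manifold admits a map onto $S^4$ which is the one-point compactification of a simple PL covering of $\R^4$, of either kind (a) or (b).
\end{theorem}

\section{Proofs}

We begin by stating the classical results that we need. A \emph{stable framing} of an oriented 4-plane bundle $E$ is an oriented trivialization of $E\oplus\R$. Since $TS^4\oplus\R$ is canonically trivial, an orientation-preserving immersion of a 4-manifold into $S^4$ induces a stable framing of its tangent bundle. The oriented frame bundle of $S^4$ is $SO(5)$, so up to homotopy a stable framing is the same as an oriented bundle isomorphism into $TS^4$. This explains the form of the first statement.

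\begin{itemize}
\item[(I)] \emph{Smale--Hirsch theorem} (\cite{Ph67}, \cite[Section 7.2]{EM02}). Let $U$ be an oriented smooth 4-manifold without boundary, and let $K\subset U$ be a closed subset which is a 4-manifold with corners. Suppose that no component of $U-K$ has compact closure. If an immersion into $S^4$ is given near $K$ and its stable framing extends to $U$, then the immersion extends from $K$ to $U$, with stable framing homotopic rel $K$ to the given one. Also, two immersions of $S^3\times\R$ into $S^4$ with homotopic stable framings are regularly homotopic.

\item[(II)] \emph{Pontryagin numbers} (see \cite{Ki89}). A closed connected oriented smooth 4-manifold $X$ satisfies $p_1(TX)[X]=3\sigma(X)$. If a bundle $E$ over $X$ is stably framed outside a ball, then $p_1(E)[X]$ is $\pm2$ times the obstruction in $\pi_3(SO(5))\cong\Z$ to extending the framing.

\item[(III)] \emph{Whitney's congruence} (see \cite{Ma69}). The normal Euler number of a closed surface $F$ smoothly embedded in $S^4$ is congruent to $2\chi(F)$ modulo 4. Both values $\pm2$ occur for projective planes.
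\end{itemize}

Let $R$ be a closed smooth surface, possibly non-orientable, in a closed connected oriented smooth 4-manifold $X$. Denote by $e(R)$ its normal Euler number and by $A$ a tubular neighborhood. The fiberwise quotient $A'=A/\pm1$ is again a disk bundle over $R$, and the quotient map $s\colon A\to A'$ is $z\mapsto z^2$ on the fibers. Let $E_R$ be the bundle over $X$ obtained by gluing $s^*TA'$ to $T(X-R)$ by means of $ds$ over $A-R$.

\begin{lemma}\label{pont}
We have $p_1(E_R)[X]=3\sigma(X)+3e(R)$.
\end{lemma}

\begin{proof}
The difference $E_R-TX$ is a virtual bundle on $(A,\partial A)$. Suppose that $R$ is oriented, with normal complex line bundle $\nu$. Then $ds$ is the identity on $TR$, and multiplication by $2z$ from $\nu$ to $\nu^2$. So the difference is $\lambda^2-\lambda$, where $\lambda$ is the line bundle dual to $R$. Its Pontryagin number is $(4-1)\,c_1(\lambda)^2=3e(R)$. In general, pass to the orientation double covering of $R$ and the induced covering of $A$, which doubles both numbers. Now apply (II).
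\end{proof}

From here to the end of the proof of Theorem \ref{main}, we fix $M$, $d$ and $b$ as in its statement, and a filling $q\colon W\to Q$ of $b$. It is enough to extend $b$ up to isotopies of its source and target, since these can be absorbed in collars.

Let $\widehat M$ be $M$ with a cone attached to each boundary component. Regard $B^4_i$ as a cone with vertex $y_i$, and let $\widehat b$ be the conical extension of $b$, which maps the attached cones onto $Q$.

Let $V$ be a compact polyhedron which contains a neighborhood of the cone points of $\widehat M$ and is an oriented 4-manifold elsewhere. We call $f\colon V\to S^4$ a \emph{branched immersion} if:
\begin{itemize}
\item[1)] $f=\widehat b$ near the cone points;
\item[2)] elsewhere $f$ is locally an orientation-preserving embedding, except along a locally flat surface $R_f\subset\Int V$, where it is locally equivalent to $(z,w)\mapsto(z^2,w)$.
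\end{itemize}
The points of $V$ other than the cone points and those of $R_f$ are called \emph{regular}.

We say that $f$ is \emph{generic} if $f|R_f$ is self-transverse and misses the points $y_i$. This can always be arranged, without changing $f$ near the cone points, by slightly moving the branch disks in the local models. If $\partial V=\emptyset$, a generic branched immersion is a nodal covering over $S^4-\{y_1,\dots,y_n\}$.

By a \emph{folded pair} we mean a branched immersion $f\colon V\to S^4$ together with an orientation-preserving immersion $g\colon N\to S^4$ of a compact 4-manifold, such that $\partial V=\partial N$ as oriented manifolds and $f=g$ on this common boundary. Its \emph{total space} is $V\cup_\partial(-N)$. Its \emph{degree} is the degree of $f\cup g$, that is $|f^{-1}(y)|-|g^{-1}(y)|$ for a generic point $y$.

\begin{lemma}\label{fold}
There is a folded pair with total space $\widehat M$ and with $N\neq\emptyset$.
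\end{lemma}

\begin{proof}
We work smoothly in the closed manifold $X=M\cup W$, with $q$ extended as a product to a neighborhood of $W$. Let $R_q\subset W$ be the surface where $q$ is not a local diffeomorphism, and let $L=\partial R_q$.

\smallskip
\emph{Step 1: choice of the surface $R$.}
The covering $q$ induces a spin structure on $W-R_q$, and hence on $\partial M-L$, which extends over no meridian disk. The obstruction to extending it over $M$ is a class
\[
\omega\in H^2(M,\partial M-L;\Z_2)\cong H_2(M,L;\Z_2)
\]
with boundary $[L]$. Let $R'\subset M$ be any properly embedded surface with boundary $L$ that represents $\omega$. Then $\omega$ is the image of the Thom class in $H^2(M,M-R';\Z_2)$. By the exact sequence of the triple $(M,M-R',\partial M-L)$, the spin structure has an extension to $M-R'$ whose obstruction is exactly the Thom class. In other words, this extension extends over no meridian disk of $R'$.

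Put $R=R_q\cup R'$, and choose $A$ so that near $W$ the map $q|A$ is $s$ followed by an immersion. Then $E_R|W\cong q^*TS^4$ is stably framed. Since $ds$ makes one full turn along a meridian, our spin structure on $X-R$ does extend over the meridian disks as a spin structure on $E_R$. As $\pi_2(SO(5))=0$, the stable framing of $E_R|W$ therefore extends outside a ball in $M$.

By (II) and Lemma \ref{pont}, the remaining obstruction is $\pm\frac32(\sigma(X)+e(R))$. In particular, $\sigma(X)+e(R)$ is even. Adding to $R'$ a projective plane contained in a small ball preserves the class $\omega$, and changes $e(R)$ by $2$ or by $-2$, as we please. So we can choose $R'$ with $\sigma(X)+e(R)=0$. Then the stable framing of $E_R|W$ extends to a stable framing $\theta$ of $E_R$.

\smallskip
\emph{Step 2: a map outside a point.}
The map $s$ is a homotopy equivalence, also over $R_q$. So, up to homotopy rel $W$, the framing $\theta|A$ is pulled back from a stable framing of $A'$. By (I), applied to $\Int A'$ relative to the part over $R_q$, this is induced up to homotopy by an immersion $j$ such that $j\circ s$ agrees with $q$ in $W$.

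Let $A_1\subset\Int A$ be a thinner tube and let $x\in\Int M-A$. Apply (I) again, with $U=X-R-\{x\}$ and $K=(W\cup A_1)-R$. This is allowed because $U-K$ is connected and accumulates at $x$. We obtain a map $f\colon X-\{x\}\to S^4$ which equals $q$ on $W$, equals $j\circ s$ on $A_1$, and is an immersion outside $R$ with stable framing homotopic to $\theta$.

\smallskip
\emph{Step 3: the last ball.}
Let $\Delta$ be a small ball around $x$, and let $\partial\Delta\times[-1,1]$ be a bicollar with $\partial\Delta\times[0,1]\subset\Delta$. On the bicollar, the stable framing of $f$ extends over $\Delta$. By (I), there is a regular homotopy $f_t$ of the bicollar from $f_0=f$ to the restriction $f_1$ of an embedding of a neighborhood of $\Delta$.

Choose $0=t_0<\dots<t_k=1$ so close together that
\[
f_{t_{i+1}}(u,0)=f_{t_i}(\iota_i(u))\qquad(u\in\partial\Delta),
\]
where $\iota_i\colon\partial\Delta\to\partial\Delta\times(-1,1)$ is an embedding $C^1$-close to the zero section. Let $V_i$ be a copy of $\partial\Delta\times[0,1]$, and let $N_i$ be a copy of the region between $\iota_i(\partial\Delta)$ and $\partial\Delta\times\{1\}$. Map both by $f_{t_i}$, and form
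\[
\Cl(M-\Delta)\cup V_0\cup(-N_0)\cup V_1\cup\dots\cup V_{k-1}\cup(-N_{k-1})\cup\Delta .
\]
Here $V_i$ is glued to $N_i$ along $\partial\Delta\times\{1\}$, and $N_i$ is glued to the next piece by $\iota_i$. The last piece $\Delta$ is mapped by the embedding. The maps agree along the gluings, and the union is $M$, since we have only inserted collars. Let $N$ be the union of the $N_i$, and let $V$ be the union of the other pieces and the cones, on which we use $\widehat b$.

Finally, put the images of $R$ and $\partial N$ in general position, and pull back a smooth triangulation of $S^4$ in which they and $\partial Q$ are subcomplexes. This makes the maps PL.
\end{proof}

The \emph{dual cell} of a vertex of a triangulated 4-manifold is its star in the barycentric subdivision. Two dual cells meet if and only if their vertices span an edge. Any union $N'$ of dual cells is a 4-manifold, and each of its cells meets the union of the others in a properly embedded two-sided 3-submanifold of $N'$.

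\begin{lemma}\label{subtract}
Let $f\colon V\to S^4$, $g\colon N\to S^4$ be a folded pair, and let $h_1,\dots,h_r$ be the dual cells of a triangulation of $N$. Suppose that there are pairwise disjoint balls $D_1,\dots,D_r\subset\Int V$, consisting of regular points, such that $f$ and $g$ embed $D_i$ and $h_i$ with the same image. Then there is a branched immersion $V'\to S^4$ of the same degree as the pair, where $V'$ is obtained from $V\cup_\partial(-N)$ by $r$ oriented surgeries on $0$-spheres, the $i$-th of which joins $D_i$ to $h_i$.
\end{lemma}

\begin{proof}
We remove the cells one at a time. Write $h=h_1$ and $D=D_1$, and put
\[
N_1=h_2\cup\dots\cup h_r,\qquad G=h\cap\partial N,\qquad F=\partial G .
\]
Identify $D$ with $h$ by means of their common image. Then $V-\Int D$ has two copies of $G$ in its boundary, one in $\partial V$ and one in $\partial D$. Glue them together and call the result $V_1$. Its boundary is $(\partial N-G)\cup\Cl(\partial h-G)=\partial N_1$, and $f$ induces a map $V_1\to S^4$ that agrees with $g$ there.

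This map is a local embedding along $\Int G$. Indeed, near the first copy of $G$ it covers the inner side of $g(\partial h)$, and near the second copy it covers the outer side.

It remains to correct the map along the closed surface $F$. The image of $F$ has a neighborhood $F\times B^2$ in $S^4$, with $B^2$ divided into three sectors $H$, $C$, $O$, which correspond respectively to $h$, to $N_1$ and to the outside of $N$. Near the first copy of $F$, the map $f$ covers the sectors $C\cup H$. Near the second copy, it covers $O\cup C$. So near $F\subset V_1$ the map is $\id_F\times\varphi$, where the domain of $\varphi$ is a disk made of four consecutive sectors, mapped onto $C,H,O,C$.

Take the double covering of $C$ branched at one interior point, and attach a copy of $H\cup O$ to it along one of the two lifts of the arc $C\cap(H\cup O)$. The result is a disk with a map $\varphi'$ to $B^2$. This has the same boundary values as $\varphi$, and it is a local embedding except at one simple branch point in the interior. Replace $\id_F\times\varphi$ by $\id_F\times\varphi'$. We obtain a branched immersion $f_1\colon V_1\to S^4$, with $R_{f_1}$ the disjoint union of $R_f$ and a copy of $F$.

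Now $f_1$ and $g|N_1$ form a folded pair of the same degree as before. If the neighborhood of $F$ is thin enough, the balls $D_2,\dots,D_r$ are untouched, so the operation can be repeated. After $r$ steps nothing is left of $N$.

To identify the total space, remove from $h$ a collar $G\times[0,1]$ of $G$, leaving a ball $h'\subset\Int N$. Delete the interiors of $D$ and $h'$ from $V\cup_\partial(-N)$ and glue their boundaries. This is the first surgery in the statement. Its result is the union of $-N_1$ with $(V-\Int D)\cup(G\times[0,1])$, where the ends of $G\times[0,1]$ are attached to the two copies of $G$. This is $V_1\cup_\partial(-N_1)$ with a collar inserted along $G$, so the two are homeomorphic.
\end{proof}

\begin{lemma}\label{lifts}
Let $f\colon V\to S^4$ be a generic branched immersion of degree $d'>d$, with $\partial V=\emptyset$. Then $S^4$ has a triangulation whose dual cells admit pairwise disjoint homeomorphic lifts consisting of regular points.
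\end{lemma}

\begin{proof}
Let $B$ be the closure of $f(R_f)$. Triangulate so that $f$ is simplicial, $B$ is a subcomplex, and the nodes and the $y_i$ are vertices. The number of regular preimages is $d'-4\ge1$ at a node, $d'-d\ge1$ at $y_i$, $d'-2\ge3$ at the other points of $B$, and $d'\ge5$ elsewhere. So over each vertex $v$ we can choose a regular vertex $\tilde v$. The dual cell of $\tilde v$ consists of regular points and is mapped homeomorphically onto that of $v$.

Call an edge $vw$ \emph{bad} if $\tilde v$ and $\tilde w$ span an edge. We have to eliminate the bad edges, and we do so by subdividing, in two stages. In the first stage we put $Z=B$ and $m=2$, and consider only the bad edges in $B$. In the second we put $Z=S^4$ and $m=4$. The second stage subdivides only edges not contained in $B$, so it creates no bad edge in $B$.

In either stage, a bad edge $\ell$ has at least $m+1$ lifts with regular interior. Let $\Phi(\ell)$ be the set of those lifts $\tilde\ell$ among them such that every $m$-simplex of $f^{-1}(Z)$ containing $\tilde\ell$ has a chosen vertex. Then
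\[
|\Phi(\ell)|\le m .
\]
In fact, let $\tau$ be an $m$-simplex of $Z$ containing $\ell$. Distinct elements of $\Phi(\ell)$ lie in distinct lifts of $\tau$, each having a chosen vertex. Each of the $m+1$ chosen vertices over $\tau$ lies in just one lift of $\tau$, and the two over $\ell$ lie in the same one.

Take a bad edge $\ell$ with $|\Phi(\ell)|$ minimal, and a lift $\tilde\ell\notin\Phi(\ell)$ with regular interior. Perform the stellar subdivision at the midpoint $u$ of $\ell$, and at the midpoints of all its lifts. Choose the midpoint of $\tilde\ell$ as $\tilde u$.

When a simplex having a chosen vertex is halved, both halves have a chosen vertex. This is because a lift of $\ell$ with one chosen endpoint has both endpoints chosen. Hence $\Phi$ does not shrink for any surviving bad edge. A new bad edge $\ell'$ has $u$ as an endpoint. By the same observation, $\Phi(\ell')$ contains the lifts of $\ell'$ starting at the midpoints of the edges in $\Phi(\ell)$, and it also contains the lift starting at $\tilde u$. Thus $|\Phi(\ell')|>|\Phi(\ell)|$.

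So each subdivision lowers the number of bad edges with the minimal value of $|\Phi|$, and creates none with a smaller value. Since $|\Phi|\le m$, each stage ends.
\end{proof}

In the last two lemmas we use the following standard fact. Suppose that a circle in an oriented 4-manifold meets an embedded 3-sphere transversally in one point. Then surgery on the circle, with either framing, has the same result as cutting along the sphere and capping off with two balls. Indeed, the union of the circle and the sphere has a punctured $S^1\times S^3$ as a regular neighborhood, and both operations turn this into a ball.

\begin{lemma}\label{nodes}
Let $p\colon M'\to P$ be a $d$-fold nodal covering that extends $b$, with $M'$ connected and $d\ge5$. Then, for some $k\geq0$, there is a $d$-fold simple covering $M'\cs k(S^1\times S^3)\to P$ that extends $b$ and has an embedded locally flat branch surface.
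\end{lemma}

\begin{proof}
We first show that the number $c$ of nodes is even. Consider $p\cup q\colon X'=M'\cup W\to S^4$, and let $R\subset X'$ be the surface where it is not a local homeomorphism. Since $E_R\cong(p\cup q)^*TS^4$, Lemma \ref{pont} gives $e(R)=-\sigma(X')$. Counting preimages gives $\chi(X')=2d-\chi(R)$. The immersion of $R$ into $S^4$ has normal Euler number $2e(R)$ and $c$ double points. Replacing a double point by a Hopf band lowers the Euler characteristic by 2 and changes the normal Euler number by $\pm2$. So (III) gives $2e(R)+2c\equiv2\chi(R)\pmod 4$, and therefore
\[
c\equiv e(R)+\chi(R)\equiv\sigma(X')+\chi(X')\equiv0\pmod2 .
\]

It now suffices to remove two nodes. Let $U$ and $U'$ be small balls around them. The preimage of each consists of $d-2$ balls. Two of these are double coverings, each branched over one of the two disks through the node, and $d-4\ge1$ are mapped homeomorphically. Delete the interiors of $U$, $U'$ and their preimages. Glue $\partial U$ to $\partial U'$ by an orientation-reversing homeomorphism matching the two Hopf links, and lift the gluing. We obtain a nodal covering
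\[
M'\cs(d-2)(S^1\times S^3)\longrightarrow P\cs(S^1\times S^3)
\]
with two nodes fewer. Let $\Sigma$ be the sphere $\partial U$ in the new base, and let $\widetilde\Sigma$ be a component of its preimage that covers it once.

Over the simply connected manifold $P-\Int(U\cup U')$, the monodromy group is transitive and generated by transpositions, so it is the whole symmetric group. Hence there is an embedded circle $\gamma$ in the new base which misses the branch surface, meets $\Sigma$ transversally once, and has a $d$-cycle as its monodromy. Its preimage is a single circle $\tilde\gamma$, which meets $\widetilde\Sigma$ once.

Replace the covering $\tilde\gamma\times B^3\to\gamma\times B^3$ of tubular neighborhoods by $\psi\times\id\colon B^2\times S^2\to B^2\times S^2$, where $\psi\colon B^2\to B^2$ is a $d$-fold simple covering. This adds $d-1$ disjoint embedded spheres to the branch surface. By the fact recalled above, the base becomes $P$ again and the total space becomes $M'\cs(d-3)(S^1\times S^3)$. Nothing has changed near the boundary.
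\end{proof}

\begin{lemma}\label{circles}
Let $p\colon M'\cs(S^1\times S^3)\to P$ be a nodal covering of degree $d\ge3$, with $M'$ connected. Then there is a $d$-fold nodal covering $M'\to P$ with the same restriction to the boundary and the same number of nodes.
\end{lemma}

\begin{proof}
Fix $y\in\Int P-B_p$, with fiber $\{x_1,\dots,x_d\}$. Let $\beta$ be a path from $y$ to a non-singular interior point of $B_p$, meeting $B_p$ only at its end. Exactly two lifts of $\beta$ have a common endpoint, and together they form a path between two distinct points of the fiber. Call the homotopy classes of such paths, in either direction, \emph{special}.

The meridian $\mu_\beta$ determined by $\beta$ lifts to these two special classes, and to null-homotopic loops at the other $d-2$ points. As $P$ is simply connected, meridians generate $\pi_1(P-B_p)$. So every class of paths between points of the fiber is a product of special ones. Moreover:
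\begin{itemize}
\item[$(*)$] if $a$ from $x_i$ to $x_j$ and $a'$ from $x_j$ to $x_k$ are special, and $i,j,k$ are distinct, then $aa'$ is special.
\end{itemize}
Indeed, if $a$ and $a'$ come from $\beta$ and $\beta'$, then $aa'$ comes from $\mu_\beta\beta'$.

We claim that every class $c$ from $x_i$ to $x_j\ne x_i$ is special. Write $c$ as a shortest product of special classes. By $(*)$, this product goes back and forth between $x_i$ and $x_j$. In particular, any two distinct points of the fiber are joined by some special class. Take a special class $a$ from $x_j$ to a third point $x_k$. Multiplying $a$ on the left by the factors of $c$, one at a time, we see from $(*)$ that $ca$ is special. By $(*)$ again, so is $c=(ca)a^{-1}$.

Now let $\gamma$ be a loop at $x_1$ freely homotopic to the circle $S^1\times\{\mathrm{pt}\}$ of the last summand, and let $a$ be any class from $x_1$ to $x_2$. By the claim, $a$ and $\gamma a$ come from paths $\beta$ and $\beta'$. By general position, we may assume that $\alpha=\beta^{-1}\beta'$ is an embedded arc. Its lifts through $x_1$ and $x_2$ form an embedded circle $\Gamma$ homotopic to $\gamma$. Homotopic circles in a 4-manifold are isotopic, so surgery on $\Gamma$ yields $M'$.

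A regular neighborhood $U$ of $\alpha$ is a ball meeting $B_p$ in two trivial disks with the same monodromy. Its preimage consists of $d-2$ copies of $U$ and a neighborhood $S^1\times B^3$ of $\Gamma$. The latter covers $U$ twice, with deck transformation given by a reflection in each factor. The same reflections define an involution of $B^2\times S^2$ which agrees with this one on $S^1\times S^2$. Its fixed set is an annulus. Its quotient is a ball, being the complement of the ball $U$ in the quotient $S^4$ of $\partial(B^2\times B^3)$. Identify this ball with $U$, extending the identity of the boundary. Replacing $S^1\times B^3\to U$ by $B^2\times S^2\to U$ performs the surgery on $\Gamma$, and replaces the two branch disks by an embedded annulus.
\end{proof}

We can now prove the results stated in Sections 1 and 2.

\begin{proof}[Proof of Theorem \ref{main}]
Take the folded pair $f\colon V\to S^4$, $g\colon N\to S^4$ of Lemma \ref{fold}, and triangulate $N$ so finely that $g$ embeds each dual cell $h_1,\dots,h_r$. Add to $V$ disjoint copies $S^4_1,\dots,S^4_r$ of $S^4$, mapped by the identity, and put $D_i=g(h_i)\subset S^4_i$. The surgeries of Lemma \ref{subtract} are then connected sums with spheres, so that lemma gives a branched immersion $\widehat M\to S^4$. Its degree exceeds that of the original pair by $r$. Taking $r$ large, we may assume that it is at least $d$.

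Suppose that we have a branched immersion $\widehat M\cs k(S^1\times S^3)\to S^4$ of degree $d'>d$. Make it generic. Together with the identity of $N=S^4$, it forms a folded pair of degree $d'-1$. By Lemma \ref{lifts}, we can apply Lemma \ref{subtract} to this pair. The first surgery is a connected sum with a sphere, and each of the others adds a summand $S^1\times S^3$. So we get a branched immersion of the same form, with a larger $k$ and degree $d'-1$.

Repeating this, we reach a generic branched immersion of degree $d$. The cone points over $y_i$ account for all $d$ sheets, so the map equals $\widehat b$ over a small ball around $y_i$. Removing the interiors of these balls and of their preimages leaves a $d$-fold nodal covering $M\cs k(S^1\times S^3)\to P$ that extends $b$.

If $d\ge5$, remove the nodes by Lemma \ref{nodes}. Finally, remove all the summands $S^1\times S^3$ by Lemma \ref{circles}.
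\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Every closed connected oriented 3-manifold bounds a 4-dimensional 2-handlebody \cite{Li62}, and this is a 3-fold simple covering of $B^4$ branched over a ribbon surface \cite{Mo78}. A separate trivial branch disk adds one sheet. So the 3-manifold has ribbon fillable coverings of every degree $d\ge3$. Use one for each component of $\partial M$, or use the prescribed covering, and apply Theorem \ref{main} with $d=4$ or $5$.

For the covering of $B^4$, apply Theorem \ref{main} with a single ball and $d=3n$. If $b$ is not prescribed, take the disjoint union of 3-fold ribbon fillable coverings of the same $S^3$, with their ribbon surfaces placed apart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Exhaust $M$ by compact connected submanifolds $M_1\subset\Int M_2$, $M_2\subset\Int M_3,\dots$ such that every component $U$ of $M-\Int M_i$ is non-compact and has connected boundary. This is achieved by drilling arcs out of $U$ to join its boundary components, and by adding the compact components to $M_i$. Then each $U\cap M_{i+1}$ is connected.

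To each such $U$ assign a standard ball $B_U\subset S^4$ of diameter less than $1/i$, meeting a fixed unknotted circle in an arc. Make the balls with the same $i$ disjoint, and make $B_{U'}\subset\Int B_U$ when $U'\subset U$ belongs to the next level. The intersection of the levels $\bigcap_i\bigcup_U B_U$ is a copy of $\End M$ contained in the circle.

Choose fillable coverings $\partial U\to\partial B_U$, all of degree 4 or all of degree 5. Fillability does not depend on the side of the sphere. So Theorem \ref{main} extends them to coverings of $S^4-\bigcup\Int B_U$ (first level) by $M_1$, and of each $B_U-\bigcup\Int B_{U'}$ by $U\cap M_{i+1}$. Their union is the required covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
The complement of a point in the manifold is smoothable \cite[Section 8.2]{FQ90} and has one end. By Theorem \ref{open} it covers $\R^4$. The covering is proper, so it extends to the one-point compactifications.
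\end{proof}

\section{Final remarks}

No ribbon structure was used in the proof of Theorem \ref{main}. The filling $q$ served only to close up the manifold, so that the signature theorem could be applied in Lemmas \ref{fold} and \ref{nodes}. For $n=1$ and $d\geq5$, fillability is also necessary, since an extension with embedded branch surface is itself a filling.

The bound $d\ge4$ comes from Lemma \ref{lifts}: the five dual cells meeting at the barycenter of a 4-simplex need five different sheets. It cannot be improved, because every branched covering $T^4\to S^4$ has degree at least 4 \cite{BE78}. The bound $d\ge5$ is used only to provide the sphere $\widetilde\Sigma$ in Lemma \ref{nodes}. Our argument therefore leaves open the following question from \cite{IP02}.

\begin{question}
Is every closed connected oriented PL 4-manifold a 4-fold simple covering of $S^4$ branched over an embedded locally flat surface?
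\end{question}

\end{document}
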